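# Exact-Repair Trade-offs of Rack-Aware Regenerating Codes without Linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trade-off between storage and cross-rack repair bandwidth is known under functional repair. Under exact repair, the best known codes are built from cascade codes, which are conjectured to be optimal. A tight converse for arbitrary codes is known when repair and reconstruction contact equally many nodes. In this paper, we prove converses for arbitrary, possibly nonlinear, codes with more helpers. We show that (i) a cascade code attains the capacity exactly once the number of helper racks exceeds an explicit threshold, and (ii) for all parameters, its shortfall from the MDS file size is optimal within a factor of 3.5, and within a factor that tends to one as its mode grows. Both results include classical regenerating codes. They follow from a new information inequality that replaces intersections of repair subspaces. For linear codes with the smallest repair degree, we also determine the joint trade-off for node failures and rack failures.

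## I. Introduction

Data centers spread erasure-coded files over nodes that are grouped in racks. Rebuilding a lost node consumes bandwidth, and *regenerating codes* [1] trade this bandwidth against storage. Since the links between racks are the scarce resource, Hou, Lee, Shum and Hu [2] introduced *rack-aware regenerating codes*, which count only cross-rack traffic. They found the trade-off under functional repair and studied exact repair at its two extreme points.

Deployed systems use exact repair, and between the extreme points exact repair is harder [9], [10]. Even with one node per rack, its trade-off is a long-standing problem. Elyasi and Mohajer [3] constructed *cascade codes*, with one corner point for each *mode* $\mu$, and conjectured that they are optimal. Tian [4] recently proved this when a repair uses as many helpers as a reconstruction.

With more helpers, a converse must explain why the bandwidth of cascade codes contains powers of the number of extra helpers. For linear codes, such powers arise from intersecting repair subspaces. Nonlinear codes have no such intersections.

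### A. Contributions

Let $d$ be the number of helper racks, and let $m$ be the number of whole racks that $k$ nodes can fill.

- We prove that the cascade code of mode $\mu$ is optimal among all codes if $d-m+1\ge 2m\mu(1+\frac12+\dots+\frac1\mu)^2$ (Theorem 2). Thus all $m$ corner points are optimal once $d$ is of order $m^2\log^2m$.
- For all parameters, we determine the least *loss* $k\alpha-B$ within a factor of $3.5$, and within a factor of $1+O(\sqrt{\log\mu/\mu})$ (Theorem 3 and Corollary 4). The cut-set bound can be off by a factor of order $m$.
- For fixed $m$, we determine the loss along the whole curve within a factor of $1+O(1/d)$ (Theorem 5).
- For linear codes with $d=m$, we determine the capacity when each number of failures in a rack has its own bandwidth budget (Theorem 7). Optimal node repair and optimal rack repair can be incompatible.

We do not prove the conjecture of [3] in full. For small $d-m$, and between corner points, our bounds for arbitrary codes are approximate.

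### B. Paper Organization

Section II reviews related work, and Section III gives the model. Section IV states the trade-off results. Section V proves the information inequality. Section VI treats several failures in a rack. Section VII compares the bounds, and Section VIII concludes. The appendices prove Theorems 2, 3 and 5.

## II. Related Works

Explicit rack-aware codes at the two extreme points appear in [5], [6]. Prakash, Abdrashitov and Médard [7] build clustered codes by mixing classical regenerating codes inside each cluster, and [8] treats multiple failures. Our Lemma 1 adapts their construction.

For one node per rack, outer bounds beyond the cut-set bound are given in [10]–[13]. The case $d=k$ was settled for linear codes in [12], [14], [15], and for arbitrary codes in [4]. Table I summarizes the closest converses.

**Table I. Comparison with related work.**

| Work | Codes | Parameters | Converse |
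|---|---|---|---|
| Hou et al. [2] | arbitrary, racks | all | cut-set bound |
| Sasidharan et al. [11] | arbitrary | $k=3$, $d=n-1$ | tight |
| [12], [14], [15] | linear | $d=k$ | tight |
| Tian [4] | arbitrary | $d=k$ | tight |
| This paper | arbitrary, racks | large $d$ | tight at all corners |
| This paper | arbitrary, racks | all | tight as $\mu\to\infty$ |

We borrow several ideas. Conditional resampling is the copy construction of Zhang and Yeung [16], which is also the main tool of [4]. Our stability condition is an entropic Brascamp–Lieb, or hypercontractivity, inequality [17], [18], and our chain of stable variables imitates a Harder–Narasimhan filtration. The gain of a factor $d-m+1$ at each step mirrors the subspace arguments of [19], [20]. Appendix C uses Duursma's ordered repair bound [12].

## III. System Model

We follow [2]. There are $n$ nodes in $r$ racks, with $u=n/r$ nodes per rack. A uniformly distributed file of $B$ symbols is encoded so that each node stores $\alpha$ symbols and any $k$ nodes determine the file. A failed node is rebuilt exactly from the other nodes of its rack and from $\beta$ symbols sent by each of any $d$ other racks. All maps are arbitrary, and the messages may depend on the helper set. The case $u=1$ is the classical model. We write
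$$m=\lfloor k/u\rfloor,\qquad t=k-mu,\qquad s=d-m+1,$$
$$\delta=\alpha-s\beta,\qquad \Delta=k\alpha-B,$$
and assume $2\le m\le d<r$. We call $\Delta$ the *loss*. The least loss $\Delta^*(\alpha,\beta)$ is the infimum of $\Delta/N$ over all codes with parameters $(N\alpha,N\beta)$, $N>0$. The capacity is $k\alpha-\Delta^*$.

The cut-set bound of [2] reads
$$\Delta\ge\sum_{i=0}^{m-1}\max\{\delta-i\beta,0\}.\tag{1}$$
It is tight for $\alpha\le s\beta$ and for $\alpha\ge d\beta$, so the range of interest is $s\beta<\alpha\le d\beta$.

Fix $d+1$ racks. Let $X_i$ be the content of rack $i$. Let $S_{ij}$ be the function of $X_i$ that is sent when the first node of rack $j$ is repaired from the other $d$ racks. With entropies measured in symbols and $\kappa=(u-1)\alpha$,
$$H(X_i)\le u\alpha,\qquad H(S_{ij})\le\beta,\qquad H\big(X_j\mid (S_{ij})_{i\ne j}\big)\le\kappa.\tag{2}$$
Any $m$ racks and $t$ further nodes determine the file, so
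$$H(X_K)\ge mu\alpha-\Delta\qquad\text{whenever }|K|=m.\tag{3}$$
Our converses for arbitrary codes use only (2) and (3). All auxiliary variables are finite and are generated on an extension of the probability space. We write $J-l$ for $J\setminus\{l\}$ and $\operatorname{avg}$ for a uniform average.

## IV. Trade-off Between Storage and Cross-rack Repair Bandwidth

### A. Achievable Points

By [3, Theorem 1], for each $\mu=1,\dots,m$ there is a linear classical exact-repair code on $r$ nodes, with reconstruction from any $m$ nodes and repair from any $d$, whose storage, bandwidth and file size are
$$\alpha_\mu=\sum_{i=0}^{\mu}(s-1)^{\mu-i}\binom mi,\qquad \beta_\mu=\sum_{i=1}^{\mu}(s-1)^{\mu-i}\binom{m-1}{i-1},\qquad m\alpha_\mu-\binom m{\mu+1}.$$
The generating functions of $\alpha_\mu$ and $\beta_\mu$ are $\frac{(1+x)^m}{1-(s-1)x}$ and $\frac{x(1+x)^{m-1}}{1-(s-1)x}$. The second equals $\sum_{i\ge1}s^{i-1}x^i(1+x)^{m-1-i}$. Hence $\delta_\mu:=\alpha_\mu-s\beta_\mu=\binom{m-1}{\mu}$, and for $\mu\le m-1$,
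$$b_\mu:=\frac{\beta_\mu}{\delta_\mu}=\sum_{i=1}^{\mu}s^{i-1}\prod_{l=1}^{i}\frac{\mu+1-l}{m-l},\qquad \binom m{\mu+1}=\frac{m\delta_\mu}{\mu+1}.\tag{4}$$

**Lemma 1.** Let $g\le u-t$. For $\nu=1,\dots,g$, take a linear classical code as above with storage $\alpha$, bandwidth $\gamma_\nu$ and file size $m\alpha-\Delta_\nu$. Over a large field there is a linear rack-aware code with loss $\sum_\nu\Delta_\nu$ in which any $f\le g$ nodes of a rack are repaired with $\gamma_1+\dots+\gamma_f$ symbols from each helper rack.

*Proof.* Give each rack $u$ blocks of $\alpha$ symbols. Across the racks, the $\nu$-th blocks form a codeword of the $\nu$-th code if $\nu\le g$, and are unconstrained otherwise. The nodes of rack $i$ store the combinations of its blocks given by a generic $u\times u$ matrix $\mathbf M_i$.

To repair $f$ nodes, repair the first $f$ blocks of the rack. These are $f$ generic combinations of its nodes, so together with the surviving nodes they determine the lost ones.

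Now fix $k$ nodes. List them rack by rack, and assign them cyclically to the blocks $u,u-1,\dots,1,u,\dots$. Nodes of one rack receive distinct blocks, so some permutation matrices $\mathbf M_i$ realize this assignment. Each of the first $g$ blocks is then seen in exactly $m$ racks, and the $k$ nodes have rank $k\alpha-\sum_\nu\Delta_\nu$. The rank is at least this for generic $\mathbf M_i$. A generic subcode of this dimension is therefore determined by any $k$ nodes. ∎

With $g=1$, mode $\mu$ has loss $\binom m{\mu+1}$ in the rack-aware model. Space sharing between consecutive modes gives a piecewise linear loss $\Delta_c(\alpha,\beta)\ge\Delta^*$. Sharing between mode $\mu$ and mode $m$ gives
$$\Delta^*\le\frac{m\delta}{\mu+1}\qquad\text{if }\beta\ge b_\mu\delta>0.\tag{5}$$

### B. Converses for Arbitrary Codes

Let $\ell_\mu=1+\frac12+\dots+\frac1\mu$.

**Theorem 2.** Let $1\le\mu\le m-1$ and $s\ge2m\mu\ell_\mu^2$. Every code with $\beta\le b_\mu\delta$ has $\Delta\ge m\delta/(\mu+1)$. In particular, the capacity at $(\alpha_\mu,\beta_\mu)$ is exactly
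$$k\alpha_\mu-\binom m{\mu+1}.$$

The proof is in Appendix A. Mode $m$ has zero loss, so all $m$ corner points are optimal when $s\ge2m^2\ell_m^2$. The next theorem has no condition on the parameters.

**Theorem 3.** Suppose $\delta>0$. Then $\theta:=m\delta/\Delta$ lies in $(0,m]$. With $x_l=(\theta-l)/(m-l)$, every integer $h$ with $1\le h<\theta$ satisfies
$$\frac\beta\delta\ge\sum_{i=1}^{h}s^{i-1}\prod_{l=h-i+1}^{h}x_l.\tag{6}$$

The proof is in Appendix B.

**Corollary 4.** Let $s\beta<\alpha\le d\beta$, and let $\mu\le m-1$ be the largest mode with $b_\mu\le\beta/\delta$. Put $M=\mu+2$ and $L=\lceil2\sqrt{M\ln M}\rceil$. Then
$$\frac{m\delta}{M+L}\le\Delta^*\le\frac{m\delta}{\mu+1}.$$
The ratio of the two sides is at most $3.5$ and equals $1+O(\sqrt{\log\mu/\mu})$, uniformly in $n,k,r,d$.

*Proof.* The mode $\mu$ exists because $\alpha\le d\beta$ means $\beta/\delta\ge b_1$. The upper bound is (5).

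For the lower bound, suppose that a code has $\theta\ge M+L$. Then $M<m$. By (4), $b_{\mu+1}=\sum_{i=1}^{M-1}s^{i-1}y_1\cdots y_i$, where $y_l=(M-l)/(m-l)\le(M-1)/(m-1)$.

For $l\le L$ we have $x_l\ge M/(m-1)$. By (6) with $h=L$, the terms of $b_{\mu+1}$ with $i\le L$ sum to at most $(1-1/M)\beta/\delta$.

If there are further terms, then $L<M$. We have $x_l\ge(1+L/M)y_l$, so (6) with $h=i$ bounds the $i$-th term by $(1+L/M)^{-i}\beta/\delta$. Since $(1+L/M)^L\ge2^{L^2/M}\ge M^2$, the terms with $i>L$ sum to at most $\beta/(M\delta)$.

Thus $b_{\mu+1}\le\beta/\delta$, a contradiction. The ratio $(M+L)/(M-1)$ is largest at $M=3$, where it equals $3.5$. ∎

**Theorem 5.** For fixed $m$, uniformly over $s\beta<\alpha\le d\beta$,
$$\big(1-O_m(1/s)\big)\Delta_c\le\Delta^*\le\Delta_c.$$

The proof is in Appendix C.

## V. An Inequality for Repair Messages

Consider $z$ symbols bound by one parity check, each repaired from the others. Every symbol lies in $z-1$ repair messages. The next lemma says that, for any joint distribution, efficient repair forces a comparable overlap of the messages. The overlap is exhibited by an auxiliary variable.

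**Lemma 6.** Let $X=(X_1,\dots,X_E)$, $U$ and $V$ be jointly distributed. Let $S_{ij}$ be a function of $X_i$ for $i\neq j$, and put $S_{\to j}=(S_{ij})_{i\ne j}$. Define
$$\sigma=\sum_j\big[H(X_j|U)-H(X_j|S_{\to j},U,V)\big],\qquad \rho=\sum_iH(X_i|U)-H(X|U,V).$$
For all reals $z\ge\lambda\ge1$ and $\epsilon>0$, there is a variable $U'$ that determines $(U,V)$ and satisfies
$$\sum_{i\ne j}I(S_{ij};U'|U)-(\lambda-1)\sum_iI(X_i;U'|U)\ge(2z-\lambda)\sigma-z^2\rho+(z-\lambda)^2\rho'-\epsilon,\tag{7}$$
where $\rho'=\sum_iH(X_i|U')-H(X|U')\ge0$.

*Proof.* Let $w=\sum_iI(X_i;V|U)$. Replacing $U$ by $(U,V)$ lowers both $\sigma$ and $\rho$ by $w$, and raises the left side of (7) by at most $(\lambda-1)w$. Since $z^2-(2z-\lambda)-(\lambda-1)=(z-1)^2\ge0$, it suffices to treat constant $V$.

Put $A_{ij}=S_{ij}$ for $i\ne j$, $A_{jj}=X_j$, and $A_j=(A_{ij})_i$. For a variable $T$, define
$$N(T)=\sum_iH(X_i|T),\qquad \rho(T)=N(T)-H(X|T),$$
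$$G(T)=\sum_{i,j}H(A_{ij}|T),\qquad \tau(T)=G(T)-\sum_jH(A_j|T).$$
Data processing for total correlation gives $0\le\tau(T)\le E\rho(T)$. The left side of (7) is $G(U)-G(U')-\lambda[N(U)-N(U')]$.

*Step 1: stability.* For $c\ge1$, call $T$ *$c$-stable* if every $Y$ satisfies
$$(c-1)\sum_iI(X_i;Y|T)\le c\,I(X;Y|T).$$
Equivalently, adjoining $Y$ to $T$ never decreases $c\rho-N$. Every $T$ is $1$-stable. We claim that if $T$ is $c$-stable, then every $Y$ satisfies
$$G(T)-G(T,Y)\ge c\,[\tau(T)-\tau(T,Y)].\tag{8}$$
Fix $j$. Draw $Y_j$ from the law of $Y$ given $(A_j,T)$, independently of $X$ given $(A_j,T)$. Then $I(X;Y_j|T)=I(A_j;Y|T)$ and $I(X_i;Y_j|T)\ge I(A_{ij};Y|T)$. Stability applied to $Y_j$ gives
$$(c-1)\sum_iI(A_{ij};Y|T)\le c\,I(A_j;Y|T).$$
Summing over $j$ gives (8).

*Step 2: a chain of stable variables.* Let $c_p=(1+\xi)^p$ for a small $\xi>0$, and let $T_0=U$. Let $T_p$ minimize $c_p\rho-N$ among the variables that determine $T_{p-1}$. A finite minimizer exists. Indeed, for each value of $T_{p-1}$ the minimum is the lower convex envelope of a continuous function on a simplex, and Carathéodory's theorem applies. By minimality, $T_p$ is $c_p$-stable.

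Write $\dot N_p=N(T_{p-1})-N(T_p)$, and define $\dot\rho_p,\dot G_p,\dot\tau_p$ likewise. Minimality and (8) give
$$0\le\dot N_p\le c_p\dot\rho_p,\qquad \dot G_p\ge c_{p-1}\dot\tau_p.\tag{9}$$
Stability with $Y=X$ gives $c_p\rho(T_p)\le N(T_p)\le N(U)$. Hence $\rho(T_p)$ and $\tau(T_p)$ tend to zero. Finally,
$$\tau(T_p)\ge\sum_jI(X_j;S_{\to j}|T_p)\ge\sigma-\sum_{l\le p}\dot N_l.\tag{10}$$

*Step 3: random stopping.* Put $C=2z-\lambda\ge1$ and $\bar c_p=\min\{c_p,C\}$, and take $R$ so large that $\bar c_R=C$. Let $Z\in\{1,\dots,R\}$ be independent of everything, with $\Pr[Z\ge p]=\pi_p:=\bar c_{p-1}/c_{p-1}$. Set $U'=(Z,T_Z)$. By (9), summation by parts and (10),
$$\begin{aligned}G(U)-G(U')&\ge\sum_{p=1}^R\bar c_{p-1}\dot\tau_p=\tau(T_0)+\sum_{p=1}^R(\bar c_p-\bar c_{p-1})\tau(T_p)-C\tau(T_R)\\&\ge C\sigma-\sum_{p=1}^R(C-\bar c_{p-1})\dot N_p-C\tau(T_R).\end{aligned}$$
Also $N(U)-N(U')=\sum_p\pi_p\dot N_p$ and $\rho'=\rho(T_R)+\sum_p(1-\pi_p)\dot\rho_p$. For every $p$,
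$$c_{p-1}\big(C-\bar c_{p-1}+\lambda\pi_p\big)+(z-\lambda)^2(1-\pi_p)\le z^2.$$
To see this, write $c=c_{p-1}$. If $c\le C$, the left side is $c(2z-c)$. If $c>C$, it is at most $\lambda C+(z-\lambda)^2=z^2$.

Now use $\dot N_p\le(1+\xi)c_{p-1}\dot\rho_p$ and $\sum_p\dot\rho_p\le\rho$. The left side of (7), minus $(z-\lambda)^2\rho'$, is at least
$$C\sigma-(1+\xi)z^2\rho-C\tau(T_R)-(z-\lambda)^2\rho(T_R).$$
Taking $\xi$ small and then $R$ large proves (7). ∎

We apply the lemma as follows. Let $K$ be a set of $m$ of the $d+1$ racks, and let $a$ range over the other $s$ racks. For $J\subseteq K$ and variables $U$ and $V=(V_a)_a$, define
$$\varsigma_J(U,V)=\operatorname*{avg}_{j\in J}\Big[H(X_j|U)-\kappa-\sum_aH(S_{aj}|V_a)\Big],$$
$$\rho_J(U)=\sum_{i\in J}H(X_i|U)-H(X_J|U,X_{K\setminus J}).$$
We need three facts.

**(F1)** We have $\rho_{J-l}(U)\le\rho_J(U)$. The difference is $I(X_l;X_{K\setminus J}|U)+I(X_{J-l};X_l|U,X_{K\setminus J})$ minus the second of these two terms, that is, $I(X_l;X_{K\setminus J}|U)\ge0$.

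**(F2)** Suppose that $U$ determines $V$. Draw each $V_a'$ from $(X_a,V_a)$ with fresh randomness, and let $V'=(V_a')_a$. Apply Lemma 6 to the racks in $J$, with $(V',X_{K\setminus J})$ in the role of $V$. Then
$$\sigma\ge|J|\,\bar\varsigma,\quad\text{where }\ \bar\varsigma=\varsigma_J(U,V)+\sum_a\operatorname*{avg}_{j\in J}I(S_{aj};V_a'|V_a),$$
$$\rho\le\rho_J(U)+\sum_aI(X_a;V_a'|V_a).$$
For the first bound, $X_{K\setminus J}$ and the messages from $J$ determine all messages from $K$ to $j$. By (2), the remaining entropy of $X_j$ is at most $\kappa+\sum_aH(S_{aj}|V_a,V_a')$. For the second bound,
$$\rho-\rho_J(U)=I(X_J;V'|U,X_{K\setminus J})\le\sum_a\big[H(V_a'|V_a)-H(V_a'|X_a,V_a)\big].$$

**(F3)** Let $U,V$ be constant, and let $J\subseteq K$ be uniformly random sets of fixed sizes. If $0\le P\le mQ$, then
$$\mathbb E[P\varsigma_J-Q\rho_J]\ge P\delta-Q\Delta.$$
Indeed, put $x=u\alpha-\operatorname{avg}_iH(X_i)\ge0$. By (2), (3) and (F1), $\mathbb E\varsigma_J\ge\delta-x$ and $\mathbb E\rho_J\le\Delta-mx$.

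## VI. Several Failures in One Rack

Failures in a rack are often correlated. In this section $d=m$. For each $f=1,\dots,u-t$, any $f$ nodes of a rack must be repairable from the surviving nodes of that rack and $\beta_f$ symbols per helper rack. Here $\beta_f$ is a budget, not the cascade parameter of Section IV.

Put $\beta_0=0$, and let $\gamma_1\le\dots\le\gamma_{u-t}$ be the increments of the largest convex minorant of $f\mapsto\beta_f$. Let $\psi$ interpolate $1/x$ linearly between the integers $1,\dots,m+1$, and be constant beyond $m+1$. Define
$$F(\alpha,\gamma)=(m+1)\alpha\big[1-\psi(1+m\gamma/\alpha)\big].$$
This is the file size obtained by space sharing among the classical codes of Section IV with $d=m$ and the zero code.

**Theorem 7.** The capacity of linear codes with linear repair is
$$(m+1)t\alpha+\sum_{\nu=1}^{u-t}F(\alpha,\gamma_\nu).$$

*Proof.* Lemma 1 gives achievability. For the converse, take $E=m+1$ racks, which determine the file. Let $\mathcal X_i$ be the $u\alpha$-dimensional space of linear forms in the symbols of rack $i$. Let $\mathcal P\subseteq\bigoplus_i\mathcal X_i$ be the space of parity checks, so $\dim\mathcal P=Eu\alpha-B$. After extending the field, let $\Lambda$ multiply each $\mathcal X_i$ by a scalar $\omega_i$, with the $\omega_i$ distinct. Put
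$$\mathcal U_c=\mathcal P+\Lambda\mathcal P+\dots+\Lambda^{c-1}\mathcal P,\qquad e_c=\dim\mathcal U_{c+1}-\dim\mathcal U_c,$$
with $\mathcal U_0=0$.

The map $\Lambda$ sends $\mathcal U_c/\mathcal U_{c-1}$ onto $\mathcal U_{c+1}/\mathcal U_c$. So $e_c$ is nonincreasing, and $e_E=0$. The same monotonicity holds modulo the $\Lambda$-invariant space $\bigoplus_j(\mathcal U_c\cap\mathcal X_j)\subseteq\mathcal U_c$. This gives
$$\sum_j\dim(\mathcal U_c\cap\mathcal X_j)\le\dim\mathcal U_c-ce_c=\sum_{i\le c}i(e_{i-1}-e_i)=:w(c).$$

The repair equations for $f$ nodes of rack $j$ span a space $\mathcal V\subseteq\mathcal P$ of dimension $f\alpha$. It projects injectively to $\mathcal X_j$, and with rank at most $\beta_f$ to each other $\mathcal X_i$. Hence $\mathcal R_c=\mathcal V+\dots+\Lambda^{c-1}\mathcal V$ has dimension at most $f\alpha+m\beta_f$.

The space $\mathcal R_{c+1}$ contains $\mathcal V$ and $(\Lambda-\omega_j)\mathcal R_c$. These meet trivially, since the second has zero $j$-th component. The kernel of $\Lambda-\omega_j$ is $\mathcal X_j$, so
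$$\dim\mathcal R_{c+1}\ge\dim\mathcal R_c+f\alpha-\dim(\mathcal U_c\cap\mathcal X_j).$$
Sum over $j$, and over $c$ up to any bound. We get $w(E)\ge Ef\alpha$ and
$$E(f\alpha+m\beta_f)\ge\sum_{c\ge0}\max\{Ef\alpha-w(c),0\}=\int_0^{Ef\alpha}\phi(x)\,dx,$$
where $\phi=c$ on $(w(c-1),w(c)]$.

Let $1+m\gamma_\nu'/\alpha$ be the mean of $\phi$ on the $\nu$-th interval of length $E\alpha$. The $\gamma'_\nu$ are nondecreasing, and their partial sums are at most $\beta_f$. So their partial sums are at most those of the $\gamma_\nu$. Since $\psi$ is convex and nonincreasing, Jensen's inequality and weak majorization give
$$\dim\mathcal P=\int_0^{w(E)}\frac{dx}{\phi(x)}\ge E\alpha\sum_\nu\psi(1+m\gamma'_\nu/\alpha)\ge E\alpha\sum_\nu\psi(1+m\gamma_\nu/\alpha).$$
This is the stated bound on $B$. ∎

## VII. Comparison

*Cut-set bound.* When $\beta\ge\delta$, the bound (1) gives only $\Delta\ge\delta$. If $m\geq3$ and $s\ge m^2$, then $b_2\ge1$, and at mode 2 Corollary 4 gives $\Delta^*\ge m\delta/9$. So (1) can be off by a factor of order $m$.

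*A high-rate example.* Take $m=20$, $d=23$ and mode $9$, so that $\beta/\delta\approx16.31$. At $\theta=11$ and $h=7$, the right side of (6) is about $19.39$, and it increases with $\theta$. Hence $1.81\delta<\Delta^*\le2\delta$, whereas (1) gives $\delta$.

*Node repair versus rack repair.* Take $u=2$, $k=6$, $d=3$ and $B=5\alpha$. By Theorem 7, a linear code needs $\beta_1=\alpha/3$ if only node repair is constrained, and $\beta_2=7\alpha/6$ if only rack repair is constrained. A linear code meeting both budgets stores at most $29\alpha/6$.

## VIII. Conclusions and Future Work

We have proved converses for exact repair that hold for arbitrary codes and any number of helper racks. Cascade codes are exactly optimal at their corner points when the repair degree is large. Their loss is within a constant factor of optimal for all parameters, and is asymptotically optimal for large modes.

Our method leaves two gaps. Lemma 6 treats the size of a parity check as a real number, so it is not tight between corner points. The condition on $s$ pays for the correlation $\rho'$ that one stage leaves to the next, and for the part of the racks that the stage reveals. It would also be useful to extend Theorem 7 to $d>m$ and to nonlinear codes.

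## Appendix A. Proof of Theorem 2

We apply Lemma 6 in $\mu$ stages. Side information about a rack outside $K$ creates parity checks inside $K$. These yield new side information about the racks inside $K$, with one target rack fewer. Averaging over $K$ closes the loop.

**Constants.** Put $E_\nu=m-\mu+\nu$ and $P_0=Q_0=0$. For $1\le\nu\le\mu$, let
$$a_\nu=\frac{1+sP_{\nu-1}}{E_\nu-1},\qquad \lambda_\nu=1+\frac{sQ_{\nu-1}}{a_\nu},\qquad P_\nu=a_\nu(2\nu+2-\lambda_\nu),\qquad Q_\nu=\frac{a_\nu(\nu+1)^2}{E_\nu}.$$
Let $\eta_\nu=\nu+1-\lambda_\nu$ and $g_\nu=a_\nu\eta_\nu$, with $a_0=g_0=0$. Then $P_\nu=(\nu+1)a_\nu+g_\nu$, and substitution gives
$$g_\nu=\frac{\nu(1+sg_{\nu-1})}{E_\nu-1},\qquad \frac1{\eta_\nu}=\frac1\nu+\frac{sa_{\nu-1}}{1+sg_{\nu-1}}.$$
By induction, the constants are positive for $\nu\ge1$ and $\eta_\nu\ge1/\ell_\nu$. Comparing with (4) gives $g_\mu=b_\mu$. Since $\lambda_\nu\ge1$, we also have $P_\nu\le mQ_\nu$.

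Put $D_\nu=P_{\nu-1}/a_\nu$. We claim that
$$D_\nu+\sqrt{E_\nu Q_{\nu-1}/a_\nu}\le\eta_\nu.\tag{11}$$
For $\nu=1$ the left side is zero. For $\nu\ge2$ we have $D_\nu\le m/s$ and $E_\nu Q_{\nu-1}/a_\nu=(\lambda_\nu-1)E_\nu/s\le\mu m/s$. Since $\mu\ell_\mu\ge3$, the hypothesis on $s$ bounds the left side by $(\frac16+\frac1{\sqrt2})/\ell_\mu<\eta_\nu$.

**Two functionals.** Take a rack $i$, a set $J\not\ni i$ of $E_\nu-1$ racks, and a variable $V$. Put $\Phi_0=\Psi_0=0$ and define
$$\Phi_\nu(i,J|V)=\sup_{V'}\Big\{a_\nu\sum_{j\in J}I(S_{ij};V'|V)-a_\nu(\lambda_\nu-1)I(X_i;V'|V)+\operatorname*{avg}_{l\in J}\Phi_{\nu-1}(i,J-l\,|\,V,V')\Big\},$$
$$\Psi_\nu(i,J|V)=\sup_{V'}\Big\{P_{\nu-1}\operatorname*{avg}_{j\in J}I(S_{ij};V'|V)-Q_{\nu-1}I(X_i;V'|V)+\operatorname*{avg}_{l\in J}\Psi_{\nu-1}(i,J-l\,|\,V,V')\Big\}.$$
We use $\Phi_\nu$ for $\nu\le\mu$ and $\Psi_\nu$ for $\nu\le\mu+1$. Both are finite and depend only on the joint law of $(X_i,V)$.

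We have $a_\nu(E_\nu-1)=1+sP_{\nu-1}$, $a_\nu(\lambda_\nu-1)=sQ_{\nu-1}$ and $I(S_{ij};V'|V)+H(S_{ij}|V,V')=H(S_{ij}|V)$. So induction on $\nu$ gives
$$\Phi_\nu(i,J|V)\le s\,\Psi_\nu(i,J|V)+\operatorname*{avg}_{j\in J}H(S_{ij}|V).\tag{12}$$

**Claim.** Let $0\le\nu\le\mu$ and $J\subseteq K$ with $|J|=E_\nu$. If $U$ determines $V=(V_a)_a$, then
$$\operatorname*{avg}_{i\in J}\Phi_\nu(i,J-i|U)\ge P_\nu\varsigma_J(U,V)-Q_\nu\rho_J(U)+\sum_a\Psi_{\nu+1}(a,J|V_a).\tag{13}$$

For $\nu=0$ both sides vanish. Let $\nu\ge1$, and write $E=E_\nu$, $z=\nu+1$ and $\lambda=\lambda_\nu+D_\nu$. By (11), $1\le\lambda\le z$ and
$$a_\nu(z-\lambda)^2/E\ge Q_{\nu-1}.\tag{14}$$
Choose any $V'$ as in (F2), and let $U'$ be given by Lemma 6. Then $U'$ determines $(V,V')$, and $\rho'=\rho_J(U')$. Put
$$\Gamma=\sum_{i\ne j\in J}I(S_{ij};U'|U),\qquad \Omega=\sum_{i\in J}I(X_i;U'|U),\qquad \Theta=\sum_a\operatorname*{avg}_{l\in J}\Psi_\nu(a,J-l\,|\,V_a,V_a').$$
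Using $U'$ in the supremum that defines $\Phi_\nu$, we see that the left side of (13) is at least
$$\frac{a_\nu}E\big[\Gamma-(\lambda_\nu-1)\Omega\big]+\operatorname*{avg}_{l\in J}\ \operatorname*{avg}_{i\in J-l}\Phi_{\nu-1}(i,J-l-i\,|\,U').$$
Apply the induction hypothesis to each $J-l$, with $U'$ and $(V,V')$. The average of $\varsigma_{J-l}(U',(V,V'))$ over $l$ is $\bar\varsigma-\Omega/E$. So by (F1), the last term is at least
$$P_{\nu-1}(\bar\varsigma-\Omega/E)-Q_{\nu-1}\rho'+\Theta.$$
The total is therefore at least
$$\frac{a_\nu}E\big[\Gamma-(\lambda-1)\Omega\big]+P_{\nu-1}\bar\varsigma-Q_{\nu-1}\rho'+\Theta.$$
Now use (7), (14), (F2) and $a_\nu(2z-\lambda)+P_{\nu-1}=P_\nu$. Up to an arbitrarily small error, the total is at least
$$P_\nu\bar\varsigma-Q_\nu\Big[\rho_J(U)+\sum_aI(X_a;V_a'|V_a)\Big]+\Theta.$$
Taking the supremum over each $V_a'$ gives (13).

**Conclusion.** Use (13) with $\nu=\mu$, $J=K$ and constant $U,V$. Choosing a constant $V'$ shows that $\Psi_{\mu+1}(a,K)\ge\operatorname{avg}_l\Psi_\mu(a,K-l)$.

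Let $\bar\Psi$ be the average of $\Psi_\mu(i,J)$ over all pairs with $|J|=m-1$ and $i\notin J$. For a uniformly random $K$, the pairs $(i,K-i)$ and $(a,K-l)$ are both uniform among these pairs. Hence (12), (13) and (F3) give
$$s\bar\Psi+\beta\ge P_\mu\delta-Q_\mu\Delta+s\bar\Psi.$$
Equivalently,
$$\beta\ge b_\mu\delta+a_\mu(\mu+1)\Big[\delta-\frac{\mu+1}m\Delta\Big].$$
If $\beta\le b_\mu\delta$, the bracket is nonpositive, which is the stated bound. Equality at $(\alpha_\mu,\beta_\mu)$ follows from (4) and Lemma 1. ∎

## Appendix B. Proof of Theorem 3

By (1), $\Delta\ge\delta$, so $0<\theta\le m$. Define
$$\chi_e(y)=\operatorname*{avg}_{|J|=e,\ i\notin J}\ \sup_V\Big[\sum_{j\in J}I(S_{ij};V)-y\,I(X_i;V)\Big]\ge0.$$
Take uniformly random $J\subseteq K$ with $|J|=E\ge2$, and constant $U,V$. Combine Lemma 6, (F2) and (F3), and optimize each $V_a'$. For $z\ge\lambda\ge1$, this gives
$$\chi_{E-1}(\lambda-1)\ge(2z-\lambda)\delta-\frac{z^2}E\Delta+\frac{s(2z-\lambda)}E\,\chi_E\Big(\frac{z^2}{2z-\lambda}\Big).\tag{15}$$

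Put $W_{-1}=0$ and $W_j=\delta+sx_jW_{j-1}$. We show for $0\le j<h$ that
$$\chi_{m-j-1}(\lambda-1)\ge(\theta-j-\lambda)W_j\qquad(1\le\lambda\le\theta-j).$$
Use (15) with $z=\theta-j$ and $E=m-j\ge2$. Since $x_j\le x_0=\delta/\Delta$, we have $z^2\Delta/E\le z\delta$. So the first two terms of (15) sum to at least $(z-\lambda)\delta$.

The argument $y=z^2/(2z-\lambda)$ lies in $[0,z]$. By induction, or trivially when $j=0$, we have $\chi_E(y)\ge(z-y)W_{j-1}$. As $(2z-\lambda)(z-y)=z(z-\lambda)$, the last term of (15) is at least $(z-\lambda)sx_jW_{j-1}$. This completes the induction.

Finally, take $j=h-1$ and $\lambda=1$. Then $(m-h)\beta\ge\chi_{m-h}(0)\ge(\theta-h)W_{h-1}$. Thus $\beta\ge x_hW_{h-1}$, which is (6). ∎

## Appendix C. Proof of Theorem 5

Take $J\subseteq K$ and $V'$ as in (F2), with constant $U,V$. Order $J$ at random as $1,\dots,E$, and put $U_i=(V',X_{K\setminus J},X_{i+1},\dots,X_E)$. The chain rule gives $\sum_iI(X_i;U_i)=\rho$.

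Expanding $I(X_j;S_{1j},\dots,S_{j-1,j}|U_j)$ in decreasing order of the sender bounds it by $\sum_{i<j}I(S_{ij};U_i)$. Hence $\rho+\sum_{i<j}I(S_{ij};U_i)\ge\sigma$. By (F2) and (F3), for every integer $l\ge1$,
$$\sum_{e=0}^{E-1}\chi_e(l-1)\ge E\delta-l\Delta+s\chi_E(l).\tag{16}$$

Note that $\chi_e(l-1)=0$ for $e<l$. Let $Y_l=\max_{l\le e\le m-1}\chi_e(l-1)/\binom el$. Then $Y_1\le\beta$, and the left side of (16) is at most $\binom E{l+1}Y_l$.

Fix $2\le p\le m-1$. Taking $E=m$ and $l=p$ gives $Y_p\ge(m\delta-p\Delta)/\binom m{p+1}$. For $l<p$, taking the $E$ that attains $Y_{l+1}$ gives $Y_l\ge sY_{l+1}-l\Delta$. Therefore
$$m\delta-p\Delta\le\binom m{p+1}\Big[\frac\beta{s^{p-1}}+\frac{p^2\Delta}s\Big].\tag{17}$$

Suppose $(\alpha,\beta)=y(\alpha_p,\beta_p)+y'(\alpha_{p-1},\beta_{p-1})$ with $y,y'\ge0$. By (4), $m\delta-p\Delta_c=y\binom m{p+1}$. Also $\beta_p=s^{p-1}+O_m(s^{p-2})$, $\beta_{p-1}=O_m(s^{p-2})$ and $y,y'\le\delta\le\Delta$. Hence $\beta/s^{p-1}=y+O_m(\Delta/s)$, and (17) gives $\Delta_c-\Delta\le O_m(\Delta/s)$.

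On the remaining segment, between modes $m-1$ and $m$, we have $\Delta_c=\delta\le\Delta$. ∎
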